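\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathcal P}
\newcommand{\VV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{The dynamics of the REM at all times and temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the no-jump correlation function of the Random Hopping Dynamics of the Random Energy Model is asymptotically equivalent to that of the trap model on the complete graph with the same energies. This holds almost surely, at every temperature, and uniformly in both time arguments. We deduce exact asymptotics throughout the dynamic phase diagram, including the whole critical line and the high temperature phase. We also obtain a sharp criterion for almost sure convergence, dynamical ultrametricity at criticality, and a further transition line for the overlap. The proofs rest on a pointwise comparison of resolvents.
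\end{abstract}

\maketitle

\section{Introduction.}

Bouchaud's trap model on the complete graph \cite{BD} was put forward as an approximation to the dynamics of the Random Energy Model (REM). For the Random Hopping Dynamics (RHD), its main prediction, arcsine aging, was confirmed on growing ranges of parameters in \cite{BBG,BC,CG,G10}. The most complete description known to us is the phase diagram of Gayrard and Hartung \cite{GH}. They prove aging in the optimal domain and show that correlations vanish at high temperature. On the critical line between these phases they compute the correlation function in a window where it is of order $n^{-1/2}$. They point out that their estimates do not reach the rest of that line.

Here we show that the complete graph approximation is exact to leading order for \emph{all} pairs of times, however small the correlation function may be. The phase diagram then reduces to a computation in renewal theory. In place of clock processes we compare the two heat kernels directly.

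\subsection{The setting.}
Let $\VV_n=\{-1,1\}^n$ and fix $\beta>0$. The \emph{depth} of $x\in\VV_n$ is $\tau(x)=e^{-\beta\mathcal H_n(x)}$, where the $\mathcal H_n(x)$ are independent centered Gaussians of variance $n$. The landscapes for different $n$ live on one probability space, with law $\P$, and may depend on each other in any way.

Let $\pi$ be the uniform distribution, $P$ the transition matrix of the simple random walk $(J_j)_{j\ge0}$ on $\VV_n$, and $\Pi$ the matrix with all entries $2^{-n}$. We identify functions with diagonal matrices and write $\mu(g)=\sum_x\mu(x)g(x)$. The RHD, $X$, and the trap model on the complete graph, $Y$, have generators
\[
L=\tau^{-1}(P-I),\qquad \bar L=\tau^{-1}(\Pi-I).
\]
A bar marks quantities attached to $Y$. When $Y$ redraws its current position, we count this as a jump. We write $\PP$ for probabilities in a fixed landscape. Both processes start from $\pi$ unless stated otherwise. Put $H_t=e^{tL}$ and $p_t=\pi H_t$.

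Fix $0<\rho<1$ and let $B_x=\{y: n^{-1}(x,y)\ge1-\rho\}$. The \emph{no-jump} and \emph{overlap} correlation functions are
\begin{align*}
\CC_n(t,s)&=\PP\big(X\text{ does not jump in }(t,t+s]\big)=p_t(e^{-s/\tau}),\\
\CC^\circ_n(t,s)&=\PP\big(X(t+s)\in B_{X(t)}\big).
\end{align*}
In contrast with \cite{GH}, times are not rescaled in this notation. We shall also use
\begin{equation}\label{defk}
k_t=\int_0^1e^{-ut/\tau}du,\qquad m(t)=\frac1{\pi(k_t)},\qquad \mu_t=2^{-n}m(t)k_t,\qquad \chi(t)=\mu_t(k_t),
\end{equation}
and, with $Z(t)=t\sum_xk_t(x)=\sum_x\tau(x)(1-e^{-t/\tau(x)})$,
\begin{equation}\label{defQ}
Q_n(t,s)=\mu_t(e^{-s/\tau})=\frac{Z(t+s)-Z(s)}{Z(t)}.
\end{equation}
Thus $\mu_t$ is the Gibbs measure with depths cut off at $t$, and $m(t)$ is the order of the mean number of jumps up to time $t$. Set $t_n^*=\exp(5\beta\sqrt{n\log n})$.

\begin{definition}
Given $c_n>0$, let $a_n=1/\P(\tau(x)>c_n)$ and $r_n=2^n/a_n$. We call $c_n$ an \emph{exponential time-scale} if
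\[
\frac{\log c_n}{\beta^2n}\to\alpha\in(0,\infty)\quad\text{and}\quad r_n\to r\in(0,\infty].
\]
It is \emph{intermediate} if $r=\infty$ and \emph{extreme} if $r<\infty$.
\end{definition}

These are the scales of \cite{GH}. If $a_n=2^{\varepsilon n+o(n)}$, then $\alpha=\beta_c(\varepsilon)/\beta$ with $\beta_c(\varepsilon)=\sqrt{2\varepsilon\log2}$. We write $\beta_c=\beta_c(1)$.

\subsection{Main results.}

\begin{theorem}[Reduction to the complete graph]\label{main}
For every $\beta>0$, $\P$-almost surely,
\begin{equation}\label{main1}
\lim_{n\to\infty}\ \sup_{t,s\ge0}\left|\frac{\CC_n(t,s)}{\bar\CC_n(t,s)}-1\right|=0 .
\end{equation}
For each $\eta>0$, the supremum over $t\ge e^{\eta n}$, $s\ge0$ is $O(1/n)$. Moreover, uniformly in $t,s\ge0$,
\begin{equation}\label{main2}
1-o(1)\le\frac{\CC_n(t,s)}{Q_n(t,s)}\le1+\min\{1,2\chi(t)\}+o(1).
\end{equation}
For any $\epsilon_n\to0$, the ratio in \eqref{main2} tends to $1$ uniformly in $t\le e^{\epsilon_nn}$ and $s\ge0$.
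\end{theorem}

Since $\chi(t)\le\max\tau/t$, we get $\CC_n\sim Q_n$ on scales longer than the extreme ones, as well as on all subexponential scales (for the latter, compare the extremal aging of \cite{Gun}). The next theorem treats the scales in between. Let $\Phi$ and $\phi$ be the standard Gaussian distribution function and density, and set
\begin{equation}\label{defh}
b_n=\frac{\log c_n}{\beta\sqrt n},\qquad\theta_n=b_n-\beta\sqrt n,\qquad h_n=\frac{\phi(\theta_n)}{b_n\Phi(\theta_n)} .
\end{equation}
For $u>0$ define
\[
\nu(u)=\Gamma(1+\alpha)u^{-\alpha}\quad\text{if }r=\infty,\qquad \nu(u)=\frac1r\sum_je^{-u/\gamma_j}\quad\text{if }r<\infty,
\]
where $\{\gamma_j\}$ is a Poisson process on $(0,\infty)$ with on average $rv^{-\alpha}$ points above $v$. If $\alpha<1$, let $\psi(\lambda)=\lambda\int_0^\infty e^{-\lambda u}\nu(u)du$, and let $U$ be the measure on $[0,\infty)$ with Laplace transform $1/\psi$.

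\begin{theorem}[Phase diagram]\label{phase}
Let $c_n$ be an exponential time-scale and $t,s>0$. The following limits hold in $\P$-probability if $r=\infty$, and in distribution if $r<\infty$.

\noindent(i) If $\alpha<1$, then
\[
\CC_n(c_nt,c_ns)\to\int_{[0,t]}\nu(t+s-v)\,U(dv).
\]
For $r=\infty$ the limit is the arcsine law $\frac{\sin\pi\alpha}{\pi}\int_0^{t/(t+s)}v^{\alpha-1}(1-v)^{-\alpha}dv$.

\noindent(ii) If $\alpha\ge1$, then
\[
h_n^{-1}\,\CC_n(c_nt,c_ns)\to\int_s^{t+s}\nu(u)\,du .
\]
\end{theorem}

\begin{remark}
The arcsine law in (i) is known \cite{G10,GH}. For $r<\infty$, (i) is the formula one expects from the convergence to the K-process proved in \cite{FL}. Part (ii) was known for $r=\infty$ and convergent $\theta_n$, where it reads
\[
\sqrt n\,\CC_n(c_nt,c_ns)\to\frac{\phi(\theta)}{\beta\Phi(\theta)}\log\Big(1+\frac ts\Big),\qquad\theta=\lim\theta_n .
\]
This is Theorem 1.5 of \cite{GH}, with $\theta$ signed as in Appendix B of that paper; its introduction uses the opposite sign. The full critical line $\alpha=1$ consists of all $\theta_n=o(\sqrt n)$. For $\alpha>1$, where \cite{GH} gives $\CC_n\to0$, we have $h_n=\exp\{-\frac n2(\beta_c(\varepsilon)-\beta)^2+o(n)\}$. The leading term still depends on the age $t$.
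\end{remark}

\begin{theorem}[Almost sure convergence]\label{as}
Let $c_n$ be an intermediate time-scale. If
\begin{equation}\label{sum}
\sum_ne^{-\epsilon r_n}<\infty\quad\text{for every }\epsilon>0,
\end{equation}
then $\P$-almost surely the limits of Theorem \ref{phase} hold for all $t,s>0$. If \eqref{sum} fails and the landscapes for different $n$ are independent, then $\P$-almost surely they fail for some $t,s>0$.
\end{theorem}

For aging, the earlier sufficient conditions are $\sum_n1/r_n<\infty$ in \cite{GH} and $r_n/\log n\to\infty$ in \cite{G10}. Theorem \ref{as} shows that the second one is essentially optimal.

\begin{theorem}[Dynamical ultrametricity]\label{ultra}
Let $\beta<\beta_c$ and $c_n(\theta)=\exp(\beta^2n+\theta\beta\sqrt n)$. Fix $\theta,\theta'\in\mathbb R$, and let $t_n\asymp c_n(\theta)$ and $s_n\asymp c_n(\theta')$. Then, $\P$-almost surely,
\[
\lim_{n\to\infty}\CC_n(t_n,s_n)=\lim_{n\to\infty}\CC_n^\circ(t_n,s_n)=\Big(1-\frac{\Phi(\theta')}{\Phi(\theta)}\Big)_+ .
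\]
Consequently, if each of $t^1_n$, $t^2_n-t^1_n$, $t^3_n-t^2_n$ is of the form $c_n(\cdot)$, the limits $C_{ij}=\lim\CC_n(t^i_n,t^j_n-t^i_n)$ satisfy $C_{13}=\min(C_{12},C_{23})$.
\end{theorem}

\begin{remark}
Bertin and Bouchaud \cite{BB} found this property in the critical trap model, and the question for the REM was raised in \cite{CG,G10}. A remark in \cite{GH} answers it negatively, on the ground that $\CC_n\to0$ when $s\asymp t$. As in \cite{BB}, the property only becomes visible for $s\ll t$.
\end{remark}

We turn to the overlap. Let $\omega_n=\pi(B_x)$, so that $\omega_n=e^{-nI(\rho)+o(n)}$ with $I(\rho)=\log2+\frac\rho2\log\frac\rho2+(1-\frac\rho2)\log(1-\frac\rho2)>0$.

\begin{theorem}[Overlap]\label{overlap}
(i) There is $C=C(\rho)$ such that, $\P$-almost surely for large $n$, for every initial distribution, all $t\ge0$ and all $s\ge t_n^*$,
\[
0\le\CC_n^\circ(t,s)-\CC_n(t,s)\le C\Big(\frac1{\log m(s)}+\frac{m(s)}{2^n}\Big).
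\]
(ii) Let $c_n$ be an exponential time-scale with $\alpha\ge1$ or $r=\infty$, and fix $t,s>0$. In $\P$-probability, and $\P$-almost surely under \eqref{sum},
\[
\CC^\circ_n(c_nt,c_ns)=(1+o(1))\big(\CC_n(c_nt,c_ns)+\omega_n\big).
\]
(iii) If instead $\alpha<1$ and $r<\infty$, then $\CC_n^\circ(c_nt,c_ns)-\CC_n(c_nt,c_ns)$ is bounded away from $0$ in $\P$-probability, and $\P$-almost surely
\[
\CC^\circ_n(c_nt,c_ns)=\PP\big(Y(c_nt)=Y(c_n(t+s))\big)+O(1/n).
\]
\end{theorem}

\begin{remark}
By (ii), the high temperature phase contains a further transition line, $\frac12(\beta_c(\varepsilon)-\beta)^2=I(\rho)$. On one side of it the overlap is governed by trapping, on the other by entropy. Part (iii) shows that the identity $\lim\CC_n^\circ=\lim\CC_n$, stated in \cite[Theorem 1.2]{GH} also for extreme scales, does not hold there: the process can leave a deep trap and return to it.
\end{remark}

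\subsection{Comparison of heat kernels.}
Apart from the times $t\le t^*_n$, all of the above derives from the following estimate.

\begin{theorem}\label{kernel}
There are absolute constants $C,n_0$ such that for $n\ge n_0$, with $\P$-probability at least $1-e^{3-n}$, the following holds for every $t$ with $m(t)\ge n^{10}$ and all $x\in\VV_n$:
\begin{equation}\label{kernel1}
|p_t(x)-\bar p_t(x)|\le\frac{C\mu_t(x)}{\log m(t)},\qquad\sum_y|H_t(x,y)-\bar H_t(x,y)|\le\frac C{\log m(t)}.
\end{equation}
\end{theorem}

The event in question depends only on the ordering of the depths. The theorem therefore holds for all $\beta$ at once, and for i.i.d.\ depths with any continuous law.

Section \ref{S2} sets up the resolvents and treats the complete graph. Sections \ref{S3} and \ref{S4} contain estimates on the landscape and on the jump chain. Theorem \ref{kernel} is proved in Section \ref{S5}, Theorem \ref{main} in Section \ref{S6}, and Theorems \ref{phase} and \ref{as} in Section \ref{S7}. Section \ref{S8} deals with the overlap and with ultrametricity. The letters $c,C$ denote positive constants, and $n$ is always large. Almost sure statements are obtained from the Borel--Cantelli lemma, so they hold for any coupling of the landscapes.

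\section{Key tools and strategy.}\label{S2}

We show that the resolvent of $X$ equals that of $Y$ up to a small relative error and a short range term, and we then invert the Laplace transform along a contour. Laplace inversion was used for the REM in \cite{BBG}, and contour integrals for the complete graph in \cite{BF}. A splitting into a mean-field part and a short range part appears, for the hitting time of a point, in \cite{CG}.

Call a function on $\VV_n$ \emph{monotone} if it is a nondecreasing function of $\tau(x)$. Let $\TT_j$ be the set of the $j$ deepest vertices. A monotone $g\ge0$ is a nonnegative combination of the $\one_{\TT_j}$, with total weight $\max g$. The function $k_t$ is monotone, and
\begin{equation}\label{kfacts}
\tfrac12\min(1,\tau/t)\le k_t\le\min(1,\tau/t),\qquad k_t\le k_{t/u}\le uk_t\quad(u\ge1).
\end{equation}
In particular $m$ and $Z$ are increasing.

\subsection{Resolvents.}
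For $\lambda\in\mathbb C\setminus(-\infty,0]$ put
\[
K=\frac{\lambda\tau}{1+\lambda\tau},\quad D=1-K,\quad A=\lambda\tau+I-P,\quad R=P+PA^{-1}P,\quad f=R1,
\]
with an index $\lambda$ when needed. The matrices $A$ and $R$ are symmetric. From $A=D^{-1}-P$ we get $A^{-1}=D+DPA^{-1}=D+A^{-1}PD$, and hence
\begin{equation}\label{res}
R=P+PDR,\qquad A^{-1}1=Df,\qquad(\lambda-L)^{-1}=A^{-1}\tau=D\tau+\lambda^{-1}DRK .
\end{equation}
The same identities hold for $Y$, with $\bar R=\Pi/\pi(K)$ and $\bar f=1/\pi(K)$.

Let $N_x(t)$ be $2^n$ times the expected number of sojourns of $X$ at $x$ that begin in $[0,t]$. Then
\begin{equation}\label{arrival}
2^np_t(x)=\int_{[0,t]}e^{-(t-v)/\tau(x)}N_x(dv),\qquad\int_{[0,\infty)}e^{-\lambda v}N_x(dv)=f_\lambda(x)\quad(\lambda>0).
\end{equation}
The second identity follows from the first, because by \eqref{res} the Laplace transform of $2^np_t$ is $\tau Df$. For $Y$ the holding times are i.i.d., and every $N_x$ is replaced by their renewal function $\bar N$.

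\subsection{The complete graph.}

\begin{lemma}\label{complete}
For all $t,s\ge0$, the function $\bar p_t/\mu_t$ is monotone, $\bar\CC_n(t,s)\ge Q_n(t,s)$, and
\begin{equation}\label{complete1}
1-4\chi(t)\le\bar p_t/\mu_t\le1+\min\{1,2\chi(t)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t>0$. We have $\bar N(dv)=\delta_0+F(v)dv$, where
\[
F(v)=\bar p_v(1/\tau)=2^{-n}\langle\tau^{-1},e^{v\bar L}\tau^{-1}\rangle_{\ell^2(\tau)}.
\]
As $\bar L$ is self-adjoint and nonpositive on $\ell^2(\tau)$, $F$ is nonincreasing. By \eqref{arrival},
\[
\frac{\bar p_t}{\mu_t}=\frac t{m(t)}\left(\frac1{\int_0^te^{v/\tau}dv}+\frac{\int_0^te^{-v/\tau}F(t-v)dv}{\int_0^te^{-v/\tau}dv}\right).
\]
Both terms increase with $\tau$. For the second one, note that $v\mapsto F(t-v)$ is nondecreasing and that the density proportional to $e^{-v/\tau}$ on $[0,t]$ is stochastically increasing in $\tau$. Letting $\tau\to0$ and $\tau\to\infty$ gives
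\[
tF(t)/m(t)\le\bar p_t/\mu_t\le\bar N(t)/m(t).
\]
In particular $\bar N(t)\ge m(t)$. Two monotone functions are positively correlated under $\mu_t$, so $\bar\CC_n\ge Q_n$.

Next we use the argument behind Erickson's inequality \cite{Er}. Truncate at $t$ each holding time that begins in $[0,t]$, and add them up. By Wald's identity the sum has mean $t\bar N(t)/m(t)$. The sum is at most $t+\min(t,\zeta)$, where $\zeta$ is the time from $t$ to the next jump. Therefore
\[
\frac{\bar N(t)}{m(t)}\le1+\int_0^1\bar\CC_n(t,ut)\,du .
\]
The right side is at most $2$. Hence $\bar\CC_n\le2Q_n$, and the right side is also at most $1+2\int_0^1Q_n(t,ut)du=1+2\chi(t)$. This proves the upper bound in \eqref{complete1}.

Finally, $Z(2t)/Z(t)=1+Q_n(t,t)\le1+\chi(t)$, so that $m(2t)\ge2(1-\chi(t))m(t)$. Thus
\[
tF(t)\ge\bar N(2t)-\bar N(t)\ge m(2t)-(1+2\chi(t))m(t)\ge(1-4\chi(t))m(t).\qedhere
\]
\end{proof}

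\section{Properties of the landscape.}\label{S3}

\begin{lemma}\label{tails}
Suppose $(\log c_n)_+/(\beta^2n)\to\alpha\in[0,\infty)$. There is a sequence $\alpha_n\to\alpha$ such that, for all $v>0$,
\[
a_n\P(\tau(x)>vc_n)\le v^{-\alpha_n}\quad\text{and}\quad a_n\P(\tau(x)>vc_n)\to v^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The hazard rate $z=\phi/(1-\Phi)$ is increasing, and $b_+\le z(b)\le b_++1$. So $u\mapsto-\log\P(\tau(x)>e^uc_n)$ is convex. Its derivative is $(\beta\sqrt n)^{-1}z(b_n+u/(\beta\sqrt n))$, which tends to $\alpha$ locally uniformly. Take for $\alpha_n$ the derivative at $0$.
\end{proof}

Let $g$ be bounded, increasing and $C^1$, with $g(0+)=0$ and $g(v)=O(v^{\alpha'})$ at $0$ for some $\alpha'>\alpha$. By dominated convergence,
\begin{equation}\label{annealed}
a_n\E g(\tau(x)/c_n)\to\int_0^\infty g'(v)v^{-\alpha}dv .
\end{equation}

\begin{lemma}\label{slow}
The following hold $\P$-almost surely.

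\noindent(i) For large $n$, $m(t_n^*)\ge n^{10}$, and $m(e^{\eta n})\ge e^{cn}$ with $c=c(\eta,\beta)>0$.

\noindent(ii) Let $\epsilon_n\to0$. For each $u>0$, uniformly in $0<t\le e^{\epsilon_nn}$, the quantities $\pi(\tau>ut)$, $\pi(k_t)$ and $\pi(K_{u/t})$ are all $(1+o(1))\P(\tau(x)>t)$.
\end{lemma}

\begin{proof}
By the Dvoretzky--Kiefer--Wolfowitz inequality, almost surely for large $n$ we have $\sup_v|\pi(\tau>v)-\P(\tau(x)>v)|\le2^{-n/3}$. Hence $|\pi(g)-\E g(x)|\le2^{-n/3}$ whenever $g$ is an increasing function of $\tau$ with values in $[0,1]$.

For (i), use $k_t\le u+\one_{\tau>ut}$. Take $u=n^{-11}$ when $t=t_n^*$, noting that $\P(\tau(x)>ut)=n^{-25/2+o(1)}$, and take $u=t^{-1/2}$ when $t=e^{\eta n}$. For (ii), apply Lemma \ref{tails} and \eqref{annealed} with $\alpha=0$ to an arbitrary sequence $c_n\le e^{\epsilon_nn}$, and note that $a_n=e^{o(n)}$.
\end{proof}

Now let $c_n$ be an exponential time-scale, and put
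\[
\nu_n(u)=a_n\pi(e^{-uc_n/\tau}),\qquad M_n=\E[\tau(x);\tau(x)\le c_n]=e^{\beta^2n/2}\Phi(\theta_n).
\]
Since $a_n^{-1}\sim\phi(b_n)/b_n$ and $c_n\phi(b_n)=e^{\beta^2n/2}\phi(\theta_n)$, we have
\begin{equation}\label{hM}
h_n\sim\frac{c_n}{a_nM_n}.
\end{equation}
If $\alpha\ge1$ then $h_n\to0$, because $\phi(\theta_n)/\Phi(\theta_n)\le1+(\theta_n)_-=o(\sqrt n)$.

\begin{lemma}\label{LLN}
Consider the following statements, for all $u,\lambda>0$:
\begin{itemize}
\item[(L1)] $\nu_n(u)\to\nu(u)$;
\item[(L2)] if $\alpha<1$, then $a_n\pi(K_{\lambda/c_n})\to\psi(\lambda)$;
\item[(L3)] if $\alpha\ge1$, then $Z(uc_n)\sim\E Z(uc_n)\sim2^nM_n$.
\end{itemize}
Under \eqref{sum} they hold $\P$-almost surely. For any exponential time-scale, the landscapes and $\nu$ can be coupled so that they hold almost surely.
\end{lemma}

\begin{proof}
By monotonicity it suffices to treat rational $u$ and $\lambda$. When $r=\infty$, the expectations in (L1) and (L2) converge to the stated limits by \eqref{annealed}. For (L3), observe that
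\[
\big|uc_nk_{uc_n}-\tau\one_{\tau\le c_n}\big|\le c_ne^{-uc_n/\tau}+uc_n\one_{\tau>c_n}.
\]
The right side has mean $O(c_n/a_n)=O(h_nM_n)=o(M_n)$.

Each of the three quantities is a deterministic multiple of a sum of i.i.d.\ variables with values in $[0,1]$. The mean $\Sigma_n$ of this sum is at least $cr_n$. By Chernoff's bound, a relative deviation $\epsilon\in(0,1)$ has probability at most $2e^{-\epsilon^2\Sigma_n/3}$. This gives convergence in probability if $r=\infty$, and almost sure convergence under \eqref{sum}. In (L3) we have $\Sigma_n\sim r_n/(uh_n)$, so convergence in probability also holds for $r<\infty$.

If $r<\infty$, Lemma \ref{tails} shows that the point process $\{\tau(x)/c_n\}$ converges in law to $\{\gamma_j\}$ on $(0,\infty]$. It also shows that the expected contribution of the points below $\epsilon$ to (L1) and (L2) vanishes as $n\to\infty$ and then $\epsilon\to0$. So (L1) and (L2) hold jointly in distribution.

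In all cases, apply Skorokhod's representation theorem to this countable family of variables, and draw each landscape conditionally on their values.
\end{proof}

\section{The jump chain: some estimates.}\label{S4}

Define the symmetric matrices
\[
G_0=\int_0^\infty(e^{v(P-I)}-\Pi)\,dv,\qquad G=PG_0,\qquad W=P\int_0^{n^2}e^{v(P-I)}dv+(n^2+1)\Pi .
\]
They satisfy $G_0(I-P)=I-\Pi$, $(I-P)G=P-\Pi$, $G1=0$ and $W1\le3n^2$. Inequalities between matrices, and absolute values, are meant entrywise.

\begin{lemma}\label{green}
For an absolute constant $C_0\ge1$,
\[
|G|\le W\le\frac{C_0}n,\qquad\sum_yG(x,y)^2\le\frac{C_0}n,\qquad\sum_{j=1}^{n^2}P^j\le2W,\qquad P^{n^2}\le3\Pi .
\]
\end{lemma}

\begin{proof}
If $x$ and $y$ are at Hamming distance $d$, then
\[
e^{v(P-I)}(x,y)=2^{-n}(1+e^{-2v/n})^{n-d}(1-e^{-2v/n})^d .
\]
For $v\ge n^2$ this differs from $2^{-n}$ by at most $2^{-n}\,2ne^{-2v/n}$, which gives $|G|\le W$. The diagonal entries are at most $e^{-c\min(v,n)}$, and the other entries are at most $v/n$ times this. At most one neighbor of $x$ equals $y$, so $Pe^{v(P-I)}\le n^{-1}(1+v)e^{-c\min(v,n)}$. Integrating gives $W\le C/n$.

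The eigenvalues of $P$ are $1-2j/n$, with multiplicity $\binom nj$. By transitivity,
\[
\sum_yG(x,y)^2=2^{-n}\sum_{j\ge1}\binom nj\Big(\frac{1-2j/n}{2j/n}\Big)^2\le\frac4n+n^2e^{-n/8},
\]
where we split the sum at $j=n/4$. The spectral decomposition also gives $P^{n^2}\le2\cdot2^{-n}+e^{-2n}$. Finally, the coefficient of $P^j$ in the first term of $W$ is the probability that a Poisson variable of mean $n^2$ is at least $j$. This is at least $1/2$ for $j\le n^2$.
\end{proof}

The next two lemmata use only that the vertices, ordered by depth, form a uniform random permutation.

\begin{lemma}\label{sparse}
With probability at least $1-e^{3-n}$, the following holds. For all $q\le n^{-8}$ and all monotone $g$ with values in $[0,1]$ and $\pi(g)\le q$,
\[
\max_x\sum_yW(x,y)g(y)\le\frac C{\log(1/q)} .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $j\ge1$ with $p=j2^{-n}\le n^{-4}$. Put $l=\frac18\log(1/p)$ and $\vartheta=nl/C_0$, so that $\vartheta W\le l$. Convex functions of a sample sum have smaller mean without replacement than with replacement \cite[Theorem 4]{Ho}. Hence
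\[
\log\E\exp\Big(\vartheta\sum_{y\in\TT_j}W(x,y)\Big)\le p\sum_y\big(e^{\vartheta W(x,y)}-1\big)\le3n^2p\,\vartheta e^l\le3n^3p^{3/4}\le3 .
\]
So $\sum_{y\in\TT_j}W(x,y)\le3C_0/l$, except with probability $e^{3-3n}$. Take a union bound over the at most $4^n$ pairs $(x,j)$.

Given $g$, let $j=\lfloor2^n\sqrt q\rfloor$. Outside $\TT_j$ we have $g\le2^nq/(j+1)\le\sqrt q$. The sum in the lemma is thus at most $48C_0/\log(1/q)+3n^2\sqrt q$, and $n^2\sqrt q\le q^{1/4}$.
\end{proof}

\begin{lemma}\label{balls}
There is $C=C(\rho)$ such that, $\P$-almost surely for large $n$, for all $x$ and all $t\ge 0$,
\[
\mu_t(B_x)\le\sqrt{\omega_n}+Cm(t)2^{-n}.
\]
\end{lemma}

\begin{proof}
We have $\P(|\TT_j\cap B_x|\ge i)\le\binom ji\omega_n^i\le(ej\omega_n/i)^i$. For $i=\lceil j\sqrt{\omega_n}+C\rceil$ this is at most $(e\sqrt{\omega_n})^C\le8^{-n}$, if $C$ is large. So almost surely, for large $n$, $|\TT_j\cap B_x|\le j\sqrt{\omega_n}+C$ for all $j$ and $x$. Now write $\mu_t$ as a combination of the $\one_{\TT_j}$, and use $\max\mu_t\le m(t)2^{-n}$.
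\end{proof}

\section{Proof of Theorem \ref{kernel}.}\label{S5}

We prove a more precise statement, which is needed again in Section \ref{S8}.

\begin{proposition}\label{two}
On the event of Lemma \ref{sparse}, for each $t$ with $m(t)\ge n^{10}$ there is a symmetric matrix $\Xi_t\ge0$, nonincreasing in $t$, such that, with $\delta=1/\log m(t)$,
\begin{gather}
\sum_y\Xi_t(x,y)\le6n^2,\qquad\sum_y\Xi_t(x,y)k_t(y)\le C\delta,\label{two1}\\
|H_t(x,y)-\bar H_t(x,y)|\le C\delta\mu_t(y)+C\,\Xi_t(x,y)k_t(y).\label{two2}
\end{gather}
\end{proposition}

\begin{proof}
Write $m=m(t)$ and $\Lambda=m^{1/5}\ge n^2$. Let $\mathcal K$ be the contour made of the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le3\pi/4\}$ and the rays $\{\arg\lambda=\pm3\pi/4,\ |\lambda|\ge1/t\}$.

\emph{Step 1: bounds on $K$.} On $\mathcal K$ we have $|1+\lambda\tau|\ge c(1+|\lambda|\tau)$. By \eqref{kfacts},
\begin{equation}\label{Kbounds}
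|D|\le C,\qquad c\,k_t\le|K|\le C_1k_{1/|\lambda|}\le C_1|\lambda t|k_t .
\end{equation}
Each $K(x)$ is a positive multiple of $\lambda\tau(x)+|\lambda\tau(x)|^2$. These numbers lie in a common cone of opening at most $3\pi/4$, so
\begin{equation}\label{cone}
|\pi(K)|\ge c\,\pi(|K|)\ge c/m .
\end{equation}
Put $g=C_1k_{t/\Lambda}$. Since $\pi(k_{t/\Lambda})\le m^{-4/5}\le n^{-8}$, Lemma \ref{sparse} shows that the row sums of the matrix $Wg$ are at most $C\delta\le1/2$. Define
\[
\Xi_t=\sum_{j\ge0}(Wg)^jW .
\]
Then \eqref{two1} holds. Also $t/\Lambda=t^{4/5}(2^{-n}Z(t))^{1/5}$ increases with $t$, so $\Xi_t$ is nonincreasing in $t$.

\emph{Step 2: the case $|\lambda|\le\Lambda/t$.} Here $|GK|\le Wg$. By \eqref{res}, $(I-P)R=P(I-KR)$. Multiplying on the left by $\Pi$, and by $G_0$, gives
\[
\Pi KR=\Pi,\qquad(I+GK)R=\Pi R+G .
\]
By symmetry, $\Pi R(x,y)=2^{-n}f(y)$. The Neumann series shows that the function $\varphi=(I+GK)^{-1}1$ equals $1+O(\delta)$ uniformly, and that
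\[
\big|R(x,y)-2^{-n}\varphi(x)f(y)\big|=\big|\big[(I+GK)^{-1}G\big](x,y)\big|\le\Xi_t(x,y).
\]
Applying the two identities to the constant function gives $\pi(Kf)=1$ and $f=\pi(f)\varphi$. With \eqref{cone} this yields $f=(1+O(\delta))/\pi(K)$ uniformly. Hence
\begin{equation}\label{near}
|R(x,y)-\bar R(x,y)|\le C\delta m2^{-n}+\Xi_t(x,y).
\end{equation}

\emph{Step 3: the case $|\lambda|>\Lambda/t$.} The matrix $A_{1/t}^{-1}=\sum_j(D_{1/t}P)^jD_{1/t}$ is symmetric with nonnegative entries. Its row sums $D_{1/t}f_{1/t}$ are at most $Cm$ by Step 2, so its $\ell^2$ norm is at most $Cm$. For a complex vector $w$, both $\langle w,\tau w\rangle$ and $\langle w,(I-P)w\rangle$ are nonnegative. Therefore, on $\mathcal K$,
\[
|\langle w,A_\lambda w\rangle|\ge c\,\langle w,A_{1/t}w\rangle\ge c\,\|w\|_2^2/m .
\]
Thus $\|A_\lambda^{-1}\|_{2}\le Cm$, and $|R(x,y)-\bar R(x,y)|\le Cm$.

\emph{Step 4: inversion.} The spectra of $L$ and $\bar L$ lie in $(-\infty,0]$. By \eqref{res},
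\[
H_t(x,y)-\bar H_t(x,y)=\frac1{2\pi i}\int_{\mathcal K}e^{\lambda t}D(x)\,(R-\bar R)(x,y)\,\frac{K(y)}\lambda\,d\lambda .
\]
By \eqref{Kbounds}, $|D(x)K(y)/\lambda|\le Ctk_t(y)$, and $\int_{\mathcal K}|e^{\lambda t}|\,t\,|d\lambda|\le C$. So by \eqref{near} the part $|\lambda|\le\Lambda/t$ is bounded by the right side of \eqref{two2}. By Step 3 the rest is at most $Cmk_t(y)e^{-\Lambda/2}=C2^ne^{-\Lambda/2}\mu_t(y)\le C\delta\mu_t(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
Summing \eqref{two2} over $y$ gives the second bound in \eqref{kernel1}. Averaging it over $x$ gives the first, since $6n^22^{-n}k_t(y)=6n^2\mu_t(y)/m(t)\le C\delta\mu_t(y)$.
\end{proof}

\section{Short times and proof of Theorem \ref{main}.}\label{S6}

For $t\le t_n^*$ the deep traps may be too dense for the Neumann series. We use instead real $\lambda$, and the slow variation expressed by Lemma \ref{slow}(ii).

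\begin{lemma}\label{short}
$\P$-almost surely for large $n$, for all $\lambda\ge e^{-n}$ with $\pi(K_\lambda)\ge n^{-14}$ and all monotone $w\ge0$,
\[
\sum_xw(x)\,|\pi(K_\lambda)f_\lambda(x)-1|\le5n^{-1/4}\sum_xw(x).
\]
\end{lemma}

\begin{proof}
Kill the walk at each step $j\ge1$ with probability $K(J_j)$, and let $\zeta$ be the killing step. Then $f(x)=\sum_{j\ge0}(PD)^j1(x)=E_x\zeta$, and $RK(x,\cdot)$ is the law of $J_\zeta$. Put $g_\lambda(y)=\sum_zG(y,z)K_\lambda(z)$. From $(I-P)G=P-\Pi$ we get $(I-PD)(1-g_\lambda)=\pi(K)-PKg_\lambda$. Applying $(I-PD)^{-1}$ gives
\begin{equation}\label{corrector}
\pi(K)f(x)-1=E_xg_\lambda(J_\zeta)-g_\lambda(x).
\end{equation}
Since $|g_\lambda|\le3n^2$, it follows that $E_x\zeta\le7n^{16}$.

Call $y$ \emph{bad} if $|g_\lambda(y)|>n^{-1/4}$ for some $\lambda$ with $\log\lambda\in n^{-3}\mathbb Z\cap[-n^2,n^2]$. Recall that $G1=0$. Hoeffding's inequality and Lemma \ref{green} give
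\[
\P\big(y\text{ is bad}\,\big|\,\tau(x)\big)\le Cn^5e^{-c\sqrt n}\quad\text{for all }x,y,
\]
because the term $z=x$ contributes only $O(1/n)$. We have $|\partial K/\partial\log\lambda|\le1$, and almost surely $\min\tau\ge e^{-n^2/2}$ for large $n$. Hence a vertex that is not bad satisfies $|g_\lambda(y)|\le2n^{-1/4}$ for all $\lambda\ge e^{-n}$.

Let $\xi(x)=\sum_{j=0}^{n^{20}}P_x(J_j\text{ is bad})$. By \eqref{corrector} and Markov's inequality for $\zeta$,
\[
|\pi(K)f(x)-1|\le4n^{-1/4}+3n^2\big(\xi(x)+7n^{-4}\big).
\]
It remains to show that $j^{-1}\sum_{x\in\TT_j}\xi(x)\le n^{-3}$ for all $j$. The left side is at most $\sum_x\xi(x)/\rk(x)$, where $\rk(x)$ is the rank of $x$ by decreasing depth.

Let $V_x=1-\Phi(\log\tau(x)/(\beta\sqrt n))$. These are i.i.d.\ uniform variables. Their $j$-th smallest value exceeds $n^2j2^{-n}$ with probability at most $e^{-cn^2j}$. So almost surely, for large $n$ and all $x$, we have $1/\rk(x)\le\min(1,n^22^{-n}/V_x)$. Conditioning on $\tau(x)$,
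\[
\E\sum_x\xi(x)\min(1,n^22^{-n}/V_x)\le Cn^{25}e^{-c\sqrt n}\cdot n^2(n+1).
\]
Markov's inequality and the Borel--Cantelli lemma finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $t\ge t_n^*$. By Lemma \ref{slow}(i), Theorem \ref{kernel} and Lemma \ref{complete},
\[
|\CC_n(t,s)-\bar\CC_n(t,s)|\le\frac{CQ_n(t,s)}{\log m(t)}\le\frac{C\bar\CC_n(t,s)}{\log m(t)} .
\]
This gives \eqref{main1} for these $t$, and the rate $O(1/n)$ for $t\ge e^{\eta n}$.

Now let $0<t\le t_n^*$, and fix $u\ge2$. All $o(1)$ terms below are uniform in $t$ and $s$. By \eqref{arrival},
\[
f_{u/t}(x)-e^{1-u}f_{1/t}(x)\le N_x(t)\le e^{1/u}f_{1/(ut)}(x).
\]
For the three values of $\lambda$ that occur here, Lemma \ref{slow}(ii) gives $\pi(K_\lambda)\sim1/m(t)\sim\P(\tau(x)>t)\ge n^{-13}$. So Lemma \ref{short} applies. With the monotone function $w_s=e^{-s/\tau}\one_{\tau>ut}$, it yields
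\[
\sum_xw_s(x)N_x(t)=(1+O(1/u)+o(1))\,m(t)\sum_xw_s(x).
\]
If $\tau(x)>ut$, then $2^np_t(x)=(1+O(1/u))N_x(t)$ and $2^n\mu_t(x)=(1+O(1/u))m(t)$. Therefore
\begin{equation}\label{deep}
p_t(w_s)=(1+O(1/u)+o(1))\,\mu_t(w_s).
\end{equation}
By Lemma \ref{slow}(ii), $\mu_t(w_0)=1-O(1/u)-o(1)$. By \eqref{deep} the same holds for $p_t(w_0)$. Since $e^{-s/\tau}$ is monotone, every probability measure $p$ satisfies $p(w_s)\le p(e^{-s/\tau})\le p(w_s)/p(w_0)$. Letting $n\to\infty$ and then $u\to\infty$, we get $\CC_n\sim Q_n$ uniformly.

For $Y$ we have $\pi(K)\bar f=1$ exactly, so Lemma \ref{short} is not needed. The same argument then gives $\bar\CC_n\sim Q_n$ uniformly in $t\le\max(t_n^*,e^{\epsilon_nn})$. At $t=0$ the three functions coincide. This proves \eqref{main1} and the last assertion. The bounds \eqref{main2} follow from \eqref{main1} and Lemma \ref{complete}.
\end{proof}

\section{Proofs of Theorems \ref{phase} and \ref{as}.}\label{S7}

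\begin{proof}[Proof of Theorem \ref{phase}]
By Lemma \ref{LLN} we may assume that (L1)--(L3) and Theorem \ref{main} hold for the sequence of landscapes at hand. By monotonicity, (L1) and (L3) hold locally uniformly in $u>0$.

(i) Put $U_n(v)=\bar N(c_nv)/a_n$. By \eqref{arrival},
\[
\bar\CC_n(c_nt,c_ns)=\int_{[0,t]}\nu_n(t+s-v)\,U_n(dv).
\]
The Laplace transform of $U_n$ is $1/(a_n\pi(K_{\lambda/c_n}))$, which tends to $1/\psi(\lambda)$. By the continuity theorem \cite[XIII.1]{Fe}, $U_n\to U$ at continuity points. The functions $U_n$ are concave, so $U$ has no atom at $t$, and the integral converges. If $r=\infty$, then $\psi(\lambda)=\Gamma(1+\alpha)\Gamma(1-\alpha)\lambda^\alpha$. The limit is then $\frac{\sin\pi\alpha}\pi\int_0^tv^{\alpha-1}(t+s-v)^{-\alpha}dv$, which is the arcsine law after dividing $v$ by $t+s$.

(ii) By \eqref{defQ}, \eqref{hM}, (L1) and (L3),
\begin{equation}\label{Qasym}
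Q_n(c_nt,c_ns)=\frac{2^nc_n}{a_nZ(c_nt)}\int_s^{t+s}\nu_n(u)du\sim h_n\int_s^{t+s}\nu(u)du .
\end{equation}
For every $\epsilon>0$ we have $\chi(v)\le\epsilon+Q_n(v,\epsilon v)$. So \eqref{defQ} and (L3) give
\begin{equation}\label{chi0}
\chi(c_nu)\to0\quad\text{locally uniformly in }u>0 .
\end{equation}
The claim now follows from \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
Under \eqref{sum} the preceding proof needs no change of coupling, and it covers all $t,s$ at once.

Suppose that $\sum_ne^{-\epsilon r_n}=\infty$, and choose $l$ with $l^{-\alpha}<\epsilon$. By Lemma \ref{tails}, for large $n$,
\[
\P(\max\tau\le lc_n)=\exp\{-(1+o(1))r_nl^{-\alpha}\}\ge e^{-\epsilon r_n}.
\]
For independent landscapes these events occur for infinitely many $n$, almost surely. For such $n$ and all $s\ge1$,
\[
\CC_n(c_n,c_ns)\le e^{-(s-1)/l}\,\CC_n(c_n,c_n).
\]
But the limits in Theorem \ref{phase}, taken at $t=1$, are positive and of order $s^{-\alpha}$ as $s\to\infty$. They cannot hold for all $s$.
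\end{proof}

\section{Proofs of Theorems \ref{overlap} and \ref{ultra}.}\label{S8}

Conditioning on the first jump of $Y$ gives
\begin{equation}\label{first}
\bar H_s(x,y)=e^{-s/\tau(x)}\one_{x=y}+\int_0^s\frac{e^{-v/\tau(x)}}{\tau(x)}\,\bar p_{s-v}(y)\,dv .
\end{equation}

\begin{proof}[Proof of Theorem \ref{overlap}(i)]
The difference $\CC_n^\circ-\CC_n$ is an average over $x$ of the nonnegative numbers $H_s(x,B_x)-e^{-s/\tau(x)}$. By Theorem \ref{kernel}, \eqref{first}, and Lemmata \ref{complete} and \ref{balls}, each of them is at most
\[
C/\log m(s)+2\sqrt{\omega_n}+Cm(s)2^{-n}.
\]
The middle term can be absorbed, because the sum of the other two is at least $c/n$.
\end{proof}

From now on $T=c_nt$ and $S=c_ns$.

\begin{proof}[Proof of Theorem \ref{overlap}(ii)]
We assume (L1)--(L3), as in Section \ref{S7}. If $\alpha<1$ and $r=\infty$, then $m(S)2^{-n}\le1/(r_n\nu_n(s))\to0$. The claim then follows from (i) and Theorem \ref{phase}.

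Let $\alpha\ge1$. By (L3), $m(S)2^{-n}=O(h_n)$, so $\max_x\mu_S(B_x)\to0$ by Lemma \ref{balls}. By \eqref{chi0}, Lemma \ref{complete} and Theorem \ref{kernel}, we have $p_T=(1+o(1))\mu_T$ uniformly on $\VV_n$. For each fixed $\epsilon\in(0,1/4)$ the same facts, with \eqref{kfacts} and (L3), give
\begin{equation}\label{local}
(1-o(1))\frac vS\,\mu_S\le\bar p_v\le(1+o(1))\mu_S,\qquad\mu_v\le(1+o(1))\mu_S\qquad(\epsilon S/2\le v\le S).
\end{equation}
Start $X$ from $\mu_T$ and let $\sigma$ be its first jump time. Since $\CC_n(T,S)\asymp h_n$, it suffices to prove that
\begin{equation}\label{goal}
\Delta:=\PP_{\mu_T}\big(\sigma\le S,\ X(S)\in B_{X(0)}\big)=(1+o(1))\omega_n+o(h_n).
\end{equation}

\emph{Step 1: the static overlap.} We claim that
\[
\Theta:=\sum_x\mu_T(x)\mu_S(B_x)=(1+o(1))\omega_n+o(h_n).
\]
The diagonal part is $d=\sum_x\mu_T(x)\mu_S(x)\le Cm(S)2^{-n}\chi(T)=o(h_n)$. Put $\omega'=(|B_x|-1)/(2^n-1)\sim\omega_n$ and $\Upsilon(x,y)=(\one_{y\in B_x}-\omega')\one_{x\ne y}$. Then
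\[
\Theta=d+\omega'(1-d)+\frac{\sum_{x,y}\Upsilon(x,y)k_T(x)k_S(y)}{\sum_xk_T(x)\sum_yk_S(y)} .
\]
The matrix $\Upsilon$ has zero diagonal and zero row and column sums, so we may center $k_T$ and $k_S$ in the numerator. The second moment of the numerator is therefore at most $2\cdot4^n\omega_n\,\E k_T(x)\,\E k_S(x)$. By Chebyshev's inequality, Borel--Cantelli and (L3), the fraction is almost surely $O(n\sqrt{\omega_n}\,h_n)=o(h_n)$.

\emph{Step 2: the first $\ell=n^2$ jumps.} Let $J$ be the jump chain, $\sigma'$ the time of the $\ell$-th jump, and $\DD=\{\tau>c_n/n^4\}$. Define
\[
\mathcal E=\{\sigma'-\sigma\le\epsilon S,\ J_\ell\notin\DD\}.
\]
We claim that $\PP_{\mu_T}(\mathcal E^c)=o(h_n)$. On $\mathcal E^c$ one of the following four events occurs.

(a) $J$ visits $\DD\setminus\{J_0\}$ within $\ell$ steps. By Lemma \ref{green} this has probability at most $2\sum_{x\ne y}\mu_T(x)W(x,y)\one_\DD(y)$. Now $k_T(x)$ and $\one_\DD(y)$ are independent for $x\neq y$, and $\P(y\in\DD)\le n^C/a_n$ by Lemma \ref{tails}. By Markov's inequality and (L3), the sum is almost surely at most $n^{C}/a_n$ for large $n$. This is $o(h_n)$, since $a_nh_n\sim c_n/M_n\ge c_ne^{-\beta^2n/2}$ grows exponentially.

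(b) $J_\ell=J_0$. This has probability at most $3\cdot2^{-n}=O(1/a_n)=o(h_n)$.

(c) More than $\epsilon S/2$ is spent outside $\DD$ during $[\sigma,\sigma']$. Then one of $\ell$ standard exponentials exceeds $\epsilon sn^2/2$. This has probability $O(e^{-cn^2})$, whereas $h_n\ge e^{-Cn}$.

(d) More than $\epsilon S/2$ is spent at $x=J_0$ during $[\sigma,\sigma']$. By Lemma \ref{green}, there are at least $j$ returns within $\ell$ steps with probability at most $q^j$, where $q=2C_0/n$. The corresponding geometric sum of holding times exceeds $v$ with probability $qe^{-(1-q)v/\tau(x)}$. So (d) has probability at most $q\,Q_n(T,\epsilon S/4)$, which is $O(h_n/n)$ by \eqref{Qasym}.

\emph{Step 3: the remaining time.} On $\mathcal E\cap\{\sigma\le(1-2\epsilon)S\}$ we have $v:=S-\sigma'\in[\epsilon S,S]$ and $z:=J_\ell\notin\DD$. We apply the strong Markov property at $\sigma'$. The holding time at $z$ exceeds $v/n$ with probability at most $e^{-n^2}$. So \eqref{first} and \eqref{local} give
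\[
(1-o(1))\frac vS\,\mu_S(B_x)-e^{-n^2}\le\bar H_v(z,B_x)\le(1+o(1))\mu_S(B_x)+e^{-n^2}.
\]
By Proposition \ref{two}, uniformly in $v\in[\epsilon S,S]$,
\[
|H_v(z,B_x)-\bar H_v(z,B_x)|\le o(1)\mu_S(B_x)+\frac C\epsilon\sum_{y\in B_x}\Xi_{\epsilon S}(z,y)k_S(y).
\]
The right side does not depend on $v$. Given $J_0=x$, the law of $z$ is at most $3\pi$. By \eqref{two1} the last sum therefore has mean at most $18n^2\mu_S(B_x)/m(S)=o(\mu_S(B_x))$.

Collecting these bounds,
\begin{align*}
\Delta&\le(1+o(1))\Theta+\PP_{\mu_T}\big((1-2\epsilon)S<\sigma\le S\big)+o(h_n),\\
\Delta&\ge(1-2\epsilon-o(1))\Theta-\max_x\mu_S(B_x)\,\PP_{\mu_T}(\sigma>\epsilon S)-o(h_n).
\end{align*}
For the lower bound we kept only the event $\mathcal E\cap\{\sigma\le\epsilon S\}$. Now $\PP_{\mu_T}(\sigma>u)=Q_n(T,u)$. By \eqref{Qasym}, the probability in the first line is at most $(C\epsilon+o(1))h_n$, with $C$ independent of $\epsilon$. The product in the second line is $o(h_n)$. Letting $\epsilon\to0$ and using Step 1 proves \eqref{goal}.
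\end{proof}

\begin{proof}[Proof of Theorem \ref{overlap}(iii)]
By Theorem \ref{kernel}, the laws of $(X(T),X(T+S))$ and $(Y(T),Y(T+S))$ are within $O(1/n)$ in total variation. The process $Y$ does not see the geometry of the cube. Hence, given the unordered depths, $\PP(Y(T+S)\in B_{Y(T)}\setminus\{Y(T)\})$ has mean at most $\omega_n$. It is thus almost surely at most $n^2\omega_n$ for large $n$, which proves the second assertion.

Let $x^*$ be the deepest vertex. By Lemma \ref{complete}, $\bar p_v(x^*)\ge\mu_v(x^*)$ for all $v$. So \eqref{first} gives
\[
\PP\big(Y(T)=Y(T+S)\big)-\bar\CC_n(T,S)\ge\mu_T(x^*)\big(1-e^{-S/(2\tau(x^*))}\big)\min_{S/2\le v\le S}\mu_v(x^*).
\]
Both $\tau(x^*)/c_n$ and $\sum_xk_{c_n}(x)$ are tight in $(0,\infty)$, by Lemma \ref{tails} and (L2). By \eqref{kfacts}, the right side is bounded away from $0$ in probability. Theorem \ref{main} concludes the proof.
\end{proof}

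\begin{proof}[Proof of Theorem \ref{ultra}]
Each $c_n(\theta)$ is an exponential time-scale with $\alpha=1$ and $\theta_n=\theta$. Since $\beta<\beta_c$, $r_n$ grows exponentially, so \eqref{sum} holds. By (L3), almost surely $Z(v_n)\sim2^ne^{\beta^2n/2}\Phi(\theta)$ whenever $v_n\asymp c_n(\theta)$. As $t_n+s_n\asymp c_n(\theta\vee\theta')$, \eqref{defQ} gives
\[
Q_n(t_n,s_n)\to\frac{\Phi(\theta\vee\theta')-\Phi(\theta')}{\Phi(\theta)} .
\]
By \eqref{chi0} and \eqref{main2}, $\CC_n(t_n,s_n)$ has the same limit. By Theorem \ref{overlap}(i), so does $\CC^\circ_n(t_n,s_n)$.

Finally, let $\theta,\theta',\theta''$ be the parameters of $t^1_n$, $t^2_n-t^1_n$, $t^3_n-t^2_n$. If $\theta'\ge\theta$, then $C_{12}=C_{13}=0$. Otherwise $t^2_n\asymp c_n(\theta)$ and $t^3_n-t^1_n\asymp c_n(\theta'\vee\theta'')$, so that
\[
C_{13}=\Big(1-\frac{\Phi(\theta'\vee\theta'')}{\Phi(\theta)}\Big)_+=\min(C_{12},C_{23}).\qedhere
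\]
\end{proof}

\end{document}
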